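# Exponentially Large Penetration Depth of the Dynamical Transverse Meissner Effect in the Moving Bose Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the zero temperature tilt response of an elastic lattice driven over Gaussian columnar disorder, with no loop or dimensional expansion. We prove that the linear response to a transverse field is screened at every velocity $v$, and we determine the penetration depth $\lambda$ by matching upper and lower bounds. For weak disorder of strength $\sigma$, $\ln\lambda\simeq I(v)/2\sigma^2$, where $I(v)$ is the action of an optimal fluctuation. In $d=3$ and at small $v$ this becomes $\ln\lambda\simeq1.46\,\sqrt{c_y/c_x}\,v^2/\sigma^2$. It replaces the one-loop prediction $\lambda\propto v/\sigma^2$. Fields of any strength still penetrate samples that are exponentially larger than the dynamical Larkin length.

---

Columnar defects localize flux lines into a Bose glass, which refuses to tilt in a weak perpendicular field [1]. For elastic lattices this transverse Meissner effect (TME) has been derived by functional renormalization group (RG) [2] and by a replica variational method [3]. Both find an infinite tilt modulus at scales larger than the Larkin length.

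A driven lattice continues to feel static disorder through its periodicity transverse to the flow [4,5]. Chauve, Le Doussal and Giamarchi [6] applied the one-loop RG to this moving glass with columnar disorder. At $T=0$ they predicted a moving Bose glass (MBoG) at all velocities, in which the field is screened over a dynamical Larkin length. They also predicted a transition out of this phase at $T>0$. Simulations of small periodic cells have since shown a dynamical TME, at $T=0$ [7] and at $T>0$ [8].

The RG is an expansion in $4-d$, and it infers screening from a singularity of the flow at the Larkin scale. To our knowledge, neither the dynamical TME nor its length scale has been derived in a controlled way in $d=3$.

In this Letter we settle both questions for the linear response at $T=0$. The dynamical TME exists at every velocity, but its scale is not the Larkin length. Motion opens a gap in the stability spectrum, and screening is due to the rare regions where disorder closes that gap. Our main result is the exact exponential rate of the penetration depth. Table I compares it with Ref. [6].

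| $T=0$, $d=3$ | one-loop RG [6] | this work |
|---|---|---|
| bulk linear tilt response | zero (predicted) | zero (proved) |
| $\lambda$ as $\sigma\to0$ | $\propto v/\sigma^2$ | $\ln\lambda\simeq I(v)/2\sigma^2$ |
| $\lambda$ as $v\to\infty$ | $\propto v/\sigma^2$ | $\ln\lambda\simeq v^2/4\sigma^2$ |
| finite field, beyond the Larkin scale | expelled below a threshold | penetrates, up to exponentially large sizes |

**Table I:** Tilt response of the moving Bose glass.

We use the moving glass equation of [6] with a lattice cutoff perpendicular to the columns. Sites $r=(x,y)$ fill a box $\Lambda$ of side $N$ in $\mathbb Z^D$, with $D=d-1$, and $z\in[0,L]$ is continuous. The transverse displacement vanishes outside $\Lambda$ and obeys

$$
\eta\,\partial_tu_r=c_z\partial_z^2u_r-(\mathcal Lu)_r+F_r(u_r),\qquad c_z\partial_zu_r\big|_{z=0,L}=h. \tag{1}
$$

Here $h$ is proportional to the transverse field. The operator $(\mathcal Lu)_r=\sum_{r'}J_{rr'}(u_r-u_{r'})$ discretizes $v\partial_x-c_x\partial_x^2-c_y\nabla_y^2$, with $v>0$ and

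$$
J_{r,r-e_x}=c_x+v,\qquad J_{r,r+e_x}=c_x,\qquad J_{r,r\pm e_y}=c_y .
$$

The rows and columns of $J$ all have the same sum $K$. The $F_r$ are independent, centered, stationary Gaussian functions of period $a$. Their correlator is $\Delta(u)=\sigma^2\Delta_1(u)$, where $\Delta_1$ is smooth and fixed, with $\Delta_1''(0)=-1$. We write $\mathbb E$ for the disorder average.

Let $w_r=[c_x/(c_x+v)]^x$. The imaginary gauge transformation [9] $S=w^{1/2}\mathcal Lw^{-1/2}$ gives a symmetric operator, with symbol

$$
S(k)=\gamma+2\sqrt{c_x(c_x+v)}\,(1-\cos k_x)+2c_y\sum(1-\cos k_y),\qquad \gamma=\big(\sqrt{c_x+v}-\sqrt{c_x}\big)^2. \tag{2}
$$

As for travelling fronts [10], Eq. (1) is then the gradient flow of a weighted functional. With $V_r'=-F_r$ and $\Theta_r=u_r(L)-u_r(0)$, it reads

$$
\mathcal H=\int dz\Big[H(u)+\frac{c_z}2\sum_rw_r(\partial_zu_r)^2\Big]-h\sum_rw_r\Theta_r,\qquad H(u)=\sum_rw_r\Big[\tfrac12u_r(\mathcal Lu)_r+V_r(u_r)\Big].
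$$

When there are several steady states we select the minimizer of $\mathcal H$. At $h=0$ it is $z$-independent and minimizes $H$, and at $v=0$ it is the usual ground state. The choice is natural in a thick sample. A long segment of this state inserted into any other $z$-independent state lowers $\mathcal H$, and the dynamics cannot undo the change.

The mean tilt $\theta$ and the penetration depth are defined by

$$
\theta=\frac1{L|\Lambda|}\sum_r\mathbb E\,\Theta_r,\qquad \lim_{h\to0}\frac\theta h=\frac{2\lambda_{N,L}}{c_zL}.
$$

A wide clean sample has $\lambda_{N,L}=L/2$, and a TME means that $\lambda_{N,L}$ stays bounded. We denote by $\lambda_+$ and $\lambda_-$ its upper and lower limits as $N\to\infty$ and then $L\to\infty$. The estimate of [6] in $d=3$ is $\lambda\sim\sqrt{c_yc_z}\,v/\sigma^2$.

Our results involve the optimal fluctuation action familiar from Lifshitz tails [11],

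$$
I(v)=\frac12\inf_\psi\frac{(\psi,S\psi)^2}{\sum_r\psi_r^4}, \tag{3}
$$

where $\psi\ne0$ has finite support in $\mathbb Z^D$. The bound $S\ge\gamma$ and a one-site trial function give $\gamma^2\le2I\le K^2$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 1.** *For all $v,\sigma,N,L$,*

$$
\lambda_{N,L}\le\lambda_1\tanh\frac L{2\lambda_1},\qquad\lambda_1=\sqrt{c_z/\mu_1},\qquad\mu_1=\sigma\,\frac{\phi(K/\sigma)}{\Phi(K/\sigma)}.
$$

**Theorem 2.** *At fixed $v$, and at fixed $\sigma$, respectively,*

$$
\lim_{\sigma\to0}\sigma^2\ln\lambda_\pm=\frac{I(v)}2,\qquad\lim_{v\to\infty}\frac{\ln\lambda_\pm}{v^2}=\frac1{4\sigma^2}. \tag{4}
$$

**Theorem 3.** *Fix $v$ and $I'<I(v)$, and consider samples with $N\ge KL^2/c_z$ and $N^D\le e^{I'/\sigma^2}$. On an event whose probability tends to one as $\sigma\to0$, Eq. (1) has a unique, globally attracting steady state for every $h$. Conditionally on that event, $\theta\ge c\,h/c_z$ for all $h>0$, with $c>0$ independent of $\sigma,N,L$.*

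We first reduce the linear response to a problem at $h=0$. Let $u^*$ minimize $H$, and put

$$
\kappa_r=F_r'(u_r^*),\qquad A=\mathcal L-\operatorname{diag}\kappa,\qquad\rho(s)=(A+s)^{-1}\mathbf 1 .
$$

We show below that $u^*$ is almost surely unique and nondegenerate, so (1) can be linearized in $h$. Expanding in $\cos(\pi jz/L)$ gives

$$
\lambda_{N,L}=\frac{4c_z}L\sum_{j=1,3,5,\dots}\bar\rho\Big(\frac{c_z\pi^2j^2}{L^2}\Big),\qquad\bar\rho(s)=\frac1{|\Lambda|}\sum_r\mathbb E\rho_r(s). \tag{5}
$$

The limit $h\to0$ commutes with $\mathbb E$. Indeed, $\mathcal H(u)\le\mathcal H(u^*)$ and the Cauchy–Schwarz inequality give the deterministic bound $\sum w_r\Theta_r^2\le(2hL/c_z)^2\sum w_r$.

*Disorder seen from the steady state:* we need the law of $\tilde F_r(\delta)=F_r(u_r^*+\delta)$. For any realization $F$, define $A$ with $\kappa_r=F_r'(0)$, and set

$$
Q(\delta)=\sum_rw_r\Big[\tfrac12\delta_r(\mathcal L\delta)_r-\int_0^{\delta_r}\big(F_r(t)-F_r(0)\big)dt\Big].
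$$

Let $\mathcal G$ be the event that $Q(\delta)\ge0$ for all $\delta$. Then for every observable $O\ge0$,

$$
\langle O\rangle\equiv\mathbb E\,O(\tilde F)=\frac{\mathbb E\,[\,O(F)\,1_{\mathcal G}\det A\,]}{\det\mathcal L}. \tag{6}
$$

This combines statistical tilt symmetry [12] with a Kac–Rice Jacobian, of the kind used for manifolds with many components [13].

To prove (6), add constant forces $f_r$, so that $H_f=H-\sum w_rf_ru_r$. The shift $u\to u+\mathcal L^{-1}f$ removes them and translates each $F_r$ by a deterministic amount. Hence neither the law of $\tilde F$ nor the probability of a unique minimizer depends on $f$. The function $\min H_f$ is concave in $f$, so it is differentiable for almost every $f$, and there the minimizer is unique. Uniqueness is therefore almost sure.

For fixed $F$, a point $u$ minimizes $H_f$ exactly when $f=\mathcal Lu-F(u)$ and $F(u+\cdot)\in\mathcal G$. The Jacobian of $u\mapsto f$ at such a point is $\det A\ge0$. Averaging over $f$ with any probability density $\varpi$ and changing variables gives

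$$
\langle O\rangle=\int du\;\mathbb E\Big[\varpi\big(\mathcal Lu-F(u)\big)\,\big(O\,1_{\mathcal G}\det A\big)\big(F(u+\cdot)\big)\Big].
$$

By stationarity we may replace $F(u+\cdot)$ by $F$. Then $\int du\,\varpi(\mathcal Lu-F(0))=1/\det\mathcal L$, which proves (6).

On $\mathcal G$ the matrix $S-\kappa$ is almost surely positive definite, and its off-diagonal entries are nonpositive. Thus $\kappa_r<K$, and all principal submatrices of $A+s$, $s\ge0$, have entrywise nonnegative inverses.

*Screening at all velocities:* Gaussian regression gives $F_r=F_r^\perp-\kappa_r\Delta_1'$, where $F_r^\perp$ is independent of $\kappa_r$, and $\kappa_r$ has variance $\sigma^2$. The variable $\kappa_r$ enters $Q$ only through

$$
-w_r\kappa_r\,[\Delta_1(0)-\Delta_1(\delta_r)].
$$

The bracket is nonnegative for any correlator. Lowering $\kappa_r$ therefore preserves $\mathcal G$.

Fix $s>0$ and all variables except $\kappa_r$. By Cramer's rule, $\rho_r\det A$ is a constant times $(e_0-\kappa_r)/(e_s-\kappa_r)$, where $e_s-\kappa_r$ is the Schur complement of $A+s$ at site $r$. Since $e_s>e_0$, the weight $1_{\mathcal G}\,\rho_r\det A$ is a nonnegative, nonincreasing function of $\kappa_r$ that vanishes above $K$. Under this weight, the law of $\kappa_r$ is thus a mixture of Gaussians conditioned on $\kappa_r<\tau$, with thresholds $\tau\le K$.

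Such a conditioned Gaussian has mean $-\sigma(\phi/\Phi)(\tau/\sigma)$, and $\phi/\Phi$ is decreasing. So for any event $E$ that does not involve $\kappa_r$,

$$
\mu_1\langle\rho_r1_E\rangle\le-\langle\kappa_r\rho_r1_E\rangle\le\ell_r\equiv-\langle\kappa_r\rho_r\rangle. \tag{7}
$$

The second inequality follows by applying the first to the complement of $E$. Averaging $(A+s)\rho=\mathbf 1$ gives

$$
(\mathcal L+s)\langle\rho\rangle+\ell=\mathbf 1. \tag{8}
$$

At the site where $\langle\rho_r\rangle$ is largest, $\mathcal L\langle\rho\rangle\ge0$. Hence $\langle\rho_r\rangle\le1/(s+\mu_1)$ everywhere. Summing the series (5) proves Theorem 1.

*Optimal fluctuations:* to obtain the sharp upper bound we replace the single site by a cluster. For $t\ge0$ and $E$ as above,

$$
\phi(t/\sigma+1)\,\langle\rho_r1_E\rangle\le\langle\rho_r1_E1_{\kappa_r\ge t}\rangle+\ell_r/\sigma. \tag{9}
$$

By (7) it suffices to check this for each conditioned Gaussian in the mixture. If $\tau\ge t+\sigma$, the interval $[t,t+\sigma]$ has probability at least $\phi(t/\sigma+1)$. Otherwise the mean is at most $-\sigma\phi(t/\sigma+1)$.

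Given $\varepsilon>0$, use (3) to choose $\psi$, supported in a cube, such that

$$
t_r=\psi_r^2\,\frac{(\psi,S\psi)}{\sum\psi^4}\qquad\text{satisfies}\qquad\sum t_r^2\le2I+\varepsilon .
$$

Since $(\psi,(S-t)\psi)=0$, positivity of $S-\kappa$ forbids $\kappa_r\ge t_r$ throughout the cube.

List the sites of the cube along a nearest-neighbor path $r_1,\dots,r_m$. Let $E_i$ be the event that $\kappa\ge t$ at the first $i$ sites. Put $P_i=\langle\rho_{r_i}1_{E_{i-1}}\rangle$ and $P_i'=\langle\rho_{r_i}1_{E_i}\rangle$, so that $P_m'=0$. With $J_0=\min(c_x,c_y)$, row $r_{i+1}$ of $(A+s)\rho=\mathbf 1$ gives

$$
J_0\rho_{r_i}\le(K+s-\kappa_{r_{i+1}})\rho_{r_{i+1}} .
$$

Together with (7) and (9), this yields

$$
\phi(t_{r_i}/\sigma+1)\,P_i\le P_i'+\ell_{r_i}/\sigma,\qquad J_0P_i'\le(K+s)P_{i+1}+\ell_{r_{i+1}} .
$$

Iterating, for $s,\sigma\le K$,

$$
\langle\rho_{r_1}\rangle\prod_i\phi(t_{r_i}/\sigma+1)\le\frac C\sigma\sum_i\ell_{r_i},
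$$

with $C$ independent of $\sigma$. For small $\sigma$ we thus have $\sum_i\ell_{r_i}\ge m\mu\langle\rho_{r_1}\rangle$, where $\mu=Ke^{-(I+\varepsilon)/\sigma^2}$.

Sum this over the translates of the cube inside $\Lambda$. Only $O(N^{D-1})$ starting sites are missed, and at each of them $\langle\rho_r\rangle\le1/s$. Sum (8) over $\Lambda$ as well, using $\sum_r(\mathcal L\langle\rho\rangle)_r\ge0$. The result is $\limsup_N\bar\rho(s)\le1/(s+\mu)$ for $s\le K$. For $s>K$ we have $\bar\rho\le1/s\le2/(s+\mu)$. By (5),

$$
\lambda_+\le2\sqrt{c_z/K}\;e^{(I+\varepsilon)/2\sigma^2}. \tag{10}
$$

*Penetration beyond the Larkin length:* we now prove that nothing screens the field on shorter scales. Without the constraint $\mathcal G$, the average of each determinant in (6) would equal its clean value, as in dimensional reduction [14]. We show that this cancellation survives the constraint along exponentially long paths.

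From here until the end of the proof of Theorem 3 we use units $K=1$. Fix $\varepsilon<1/3$, take $\sigma$ small, and set

$$
g=\varepsilon\gamma/2,\qquad n=\big\lfloor e^{(1-3\varepsilon)I/\sigma^2}\big\rfloor .
$$

Repeated block inversion gives the loop-erased expansion [15]

$$
\rho_r(s)=\sum_\omega J(\omega)W_s(\omega),\qquad W_s(\omega)=\frac{\det(A+s)_{\Lambda\setminus\omega}}{\det(A+s)}=\prod_i\big[(A+s)_{\Lambda_i}^{-1}\big]_{\omega_i\omega_i}. \tag{11}
$$

The sum runs over self-avoiding paths from $r$. The factor $J(\omega)$ is the product of the couplings along the path, and $\Lambda_i=\Lambda\setminus\{\omega_1,\dots,\omega_{i-1}\}$. In $W_s$ we may replace $A$ by $S-\kappa$. Restricting all matrices to a smaller set $X\supset\omega$ gives a smaller weight $W_s^X$.

Let $W^{\rm cl}$ be the weight for $\kappa=s=0$. In this case (11) sorts the walks of $\mathcal L^{-1}=\sum_jJ^j$ by their loop erasure. If $r$ is farther than $n$ from the boundary, the walks with fewer than $n$ steps have total weight $n$. Hence

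$$
\sum_{|\omega|\le n}J(\omega)W^{\rm cl}(\omega)\ge n. \tag{12}
$$

We will show that every path with at most $n$ sites satisfies

$$
\langle W_s(\omega)\rangle\ge\tfrac18(1+s/g)^{-n}\,W^{\rm cl}(\omega). \tag{13}
$$

We use the Combes–Thomas estimate [16] in the following form. If a symmetric nearest-neighbor matrix $B\ge g$ has absolute off-diagonal row sums at most one, then

$$
|B^{-1}_{rr'}|\le(2/g)\,e^{-\nu|r-r'|_1},\qquad\nu=\ln(1+g/2). \tag{14}
$$

Let $R=\lceil5\nu^{-1}\ln n\rceil$. Let $X$ and $Y$ be the sets of sites of $\Lambda$ within distance $R$ and $2R$ of $\omega$, and let $\partial Y$ be the outer boundary of $Y$ in $\Lambda$. Each set has at most $n(4R+3)^D\le n^2$ sites.

A *flip* at $r$ is the map $\kappa_r\to-\kappa_r$ at fixed $F_r^\perp$. It preserves the Gaussian law. Let $M_r$ be the larger of the two values of $\sup|F_r'|$, before and after the flip. Writing $\psi=w^{1/2}\delta$, define $\mathcal R$ as the event that:

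(i) $S-M\ge g$ on functions supported in $Y$;

(ii) after any set of flips in $X$, $Q(\delta)\ge\|\psi_{\partial Y}\|^2/4n^5$ for all $\delta$.

This event is contained in $\mathcal G$ and is invariant under flips in $X$. Condition (i) implies $M_r\le1$ in $Y$. We first show that $\langle1_{\mathcal R}\rangle\to1$ as $\sigma\to0$, uniformly in $\omega$ and $\Lambda$.

For (i), let $M_r^*$ be the supremum of $M_r$ over all translates of $F_r$. It bounds $M_r(\tilde F)$ and does not depend on $u^*$. Fix an integer $b\ge1/g$. Call a cube $C$ of side $b$ *bad* if

$$
\|M^*\|_{\ell^2(C)}>(1-\varepsilon)\sqrt{2I}.
$$

This norm is the supremum of a smooth centered Gaussian field of variance $\sigma^2$ over a compact set, and its mean is $O(\sigma)$. The Borell–TIS inequality [17] bounds the probability of a bad cube by $\exp\{-[(1-\varepsilon)^2I-o(1)]/\sigma^2\}$. Only $O(n\ln^Dn)$ cubes meet $Y$, so with probability tending to one none of them is bad.

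In that case take $\psi$ supported in $Y$ and put $\psi_C=\psi1_C$. The Cauchy–Schwarz inequality and (3) give $\sum_{r\in C}M_r^*\psi_r^2\le(1-\varepsilon)(\psi_C,S\psi_C)$. Each site lies in $b^D$ cubes and each bond in $b^D(1-1/b)$ cubes. Summing over all cubes gives

$$
\sum_rM_r^*\psi_r^2\le(1-\varepsilon)(\psi,S\psi)+\|\psi\|^2/b,\qquad\text{so that}\qquad S-M^*\ge\varepsilon\gamma-1/b\ge g. \tag{15}
$$

For (ii), we first treat the unflipped disorder. Add a force $f$ at a single site $r$, and let $U(f)$ be the value of the minimizer there. Since $\partial_f\min H_f=-w_rU(f)$, the function $U$ is nondecreasing. By the shift used for (6), its increments are stationary in $f$, with mean slope $\mathcal L^{-1}_{rr}\le1/\gamma$. The maximal ergodic inequality [18] then gives

$$
\mathbb P(\Gamma_r>t)\le\frac2{\gamma t},\qquad\Gamma_r=\sup_{f\ne0}\frac{U(f)-U(0)}f .
$$

From $H_f(u^*+\delta)\ge\min H_f$ we get $Q(\delta)\ge w_r(f\delta_r-\Gamma_rf^2/2)$ for all $f$. Hence $Q\ge\psi_r^2/2\Gamma_r$. With probability tending to one, $\Gamma_r\le n^3$ throughout $\partial Y$, and then

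$$
Q(\delta)\ge\|\psi_{\partial Y}\|^2/2n^5. \tag{16}
$$

Now let $Q'$ be $Q$ after some flips in $X$, and fix $\delta$ outside $Y$. By (i), $Q'$ is strictly convex in the remaining variables. Its minimizer solves $(S-\hat\kappa)\psi=0$ in $Y$, where the $\hat\kappa_r$ are secant slopes of the force, so that $|\hat\kappa_r|\le M_r$. By (14), at this minimizer,

$$
|Q-Q'|\le\sum_{r\in X}M_r\psi_r^2\le\frac4{g^2}\,n^4e^{-2\nu R}\,\|\psi_{\partial Y}\|^2\le\frac4{g^2n^6}\,\|\psi_{\partial Y}\|^2 .
$$

With (16) this gives (ii) for large $n$. In particular $\langle1_{\mathcal R}\rangle\ge1/2$.

Next we show that the path weight is nearly local on $\mathcal R$. Let $B=(S-\kappa)_{\Lambda_i}$, let $B_Y$ be its restriction to $Y$, and put $r=\omega_i$. Block inversion gives

$$
B^{-1}_{rr}=(B_Y^{-1})_{rr}+(\jmath,B^{-1}\jmath),\qquad\jmath=B_{\partial Y,Y}B_Y^{-1}e_r .
$$

The first term is at least $1/B_{rr}\ge1/2$. The second order expansion of (ii) gives $(\psi,B\psi)\ge\|\psi_{\partial Y}\|^2/2n^5$. The last term is therefore at most $2n^5\|\jmath\|^2$, which by (14) is at most $8/g^2n^3$.

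Multiplying at most $n$ factors gives $W_0^Y\ge W_0/2$. The same argument with $B=S_{\Lambda_i}\ge\gamma$, and with $X$ in place of $Y$, gives $W^{{\rm cl},X}\ge W^{\rm cl}/2$. Since $B_Y\ge g$, we obtain on $\mathcal R$

$$
W_s\ge W_s^Y\ge(1+s/g)^{-n}W_0^Y\ge\tfrac12(1+s/g)^{-n}W_0. \tag{17}
$$

Finally we average over the flips in $X$. Determinants are affine in each $\kappa_r$, so this replaces $A$ by the matrix $A^\circ$ in which $\kappa=0$ on $X$. On $\mathcal R$ the symmetrized form of $A^\circ$ is an average of positive definite matrices. Its path weight is therefore at least that of its restriction to $X$, which is $W^{{\rm cl},X}$. Using (6) and the flip invariance of $\mathcal R$,

$$
\begin{aligned}
\langle W_01_{\mathcal R}\rangle\det\mathcal L&=\mathbb E[1_{\mathcal R}\det A_{\Lambda\setminus\omega}]=\mathbb E[1_{\mathcal R}\det A^\circ_{\Lambda\setminus\omega}]\\
&\ge W^{{\rm cl},X}\,\mathbb E[1_{\mathcal R}\det A^\circ]=W^{{\rm cl},X}\,\mathbb E[1_{\mathcal R}\det A]=W^{{\rm cl},X}\langle1_{\mathcal R}\rangle\det\mathcal L .
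\end{aligned}
$$

Together with (17), this proves (13).

Equations (11)–(13) give $\liminf_N\bar\rho(g/n)\ge n/8e$. The function $\bar\rho$ decreases with $s$. Keeping the modes of (5) with $s\le g/n$, we find

$$
\lambda_-\ge\frac{\sqrt{c_zg\,n}}{4\pi e}. \tag{18}
$$

Letting $\varepsilon\to0$ in (10) and (18) proves the first limit in (4).

For given $\varepsilon$, $D$ and $\Delta_1$, the proof of (18) only needs $\sigma/K$ small and $\gamma/K$ bounded below. It therefore also applies as $v\to\infty$ at fixed $\sigma$. In that limit $\gamma/K\to1$ and $K/v\to1$, so $I\simeq v^2/2$. Theorem 1 supplies the matching upper bound, which completes the proof of Theorem 2.

*Finite field:* choose $\varepsilon$ so that $(1-3\varepsilon)I>I'$. We condition on the event that no cube meeting $\Lambda$ is bad and that $\sup|F_r''|\le C_0$ throughout $\Lambda$. For a large enough constant $C_0$, its probability tends to one by [17]. By (15), $\mathcal H$ is then uniformly convex, so the steady state is unique and attracts every initial condition.

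The matrix $G=(\mathcal L-M^*)^{-1}$ is entrywise nonnegative, with $w_{r'}G_{r'r}=w_rG_{rr'}$ and $(G^j)_{rr}\le g^{-j}$. The slope $p=\partial_zu$ solves the linearized equation with boundary value $h/c_z$, so $p\ge0$ by the maximum principle. Multiplying the static form of (1) by $\zeta=z-L/2$ and integrating gives the torque balance

$$
hL=c_z\Theta_r+(\mathcal L\beta)_r-\tau_r,\qquad\tau_r=\int\zeta F_r\,dz,\qquad\beta_r=\int\zeta u_r\,dz\in[0,L^2\Theta_r/8]. \tag{19}
$$

To bound $\tau_r$, translate the single function $F_r$ to $F_r(u-\alpha)$. This preserves both the conditional law and $G$. Put $q=\partial_\alpha u$, and denote by a bar the average over one period in $\alpha$. Multiply the static equation at $r'$ by $\zeta w_{r'}q_{r'}$, sum over $r'$, integrate over $z$, and average over $\alpha$. Total $\alpha$-derivatives drop out, leaving

$$
w_r\overline{\tau_r}=c_z\sum_{r'}w_{r'}\int\overline{q_{r'}p_{r'}}\,dz .
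$$

Since $\bar q=0$, we may replace $p$ by $p-\bar p$, and $|p-\bar p|\le a\,\overline{|\partial_\alpha p|}$.

The function $q$ solves the linearized equation with source $-F_r'e_r$ and Neumann conditions. The function $\partial_\alpha p$ solves it with source $F''p\,(q-e_r)$ and Dirichlet conditions. The maximum principle gives

$$
|q_{r'}|\le G_{r'r},\qquad\int|\partial_\alpha p_{r'}|\,dz\le C_0\sum_{r''}G_{r'r''}(G_{r''r}+\delta_{r''r})\,\Theta_{r''} .
$$

After summation over $r$ the propagators close into the loops $(G^3+G^2)_{r''r''}$. Hence

$$
\sum_r|\mathbb E\tau_r|\le C_1c_z\sum_r\mathbb E\Theta_r,\qquad C_1=aC_0(g^{-3}+g^{-2}).
$$

Now average (19) and sum it against $\xi_r=\operatorname{dist}(r,\Lambda^c)/N$. This function satisfies $\xi\le1$, $|\mathcal L^{T}\xi|\le1/N$ and $\sum\xi_r\ge c_D|\Lambda|$, with $c_D>0$ depending only on $D$. We obtain

$$
c_Dh\le\big[c_z(1+C_1)+L^2/8N\big]\,\theta ,
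$$

which proves Theorem 3.

*Continuum limit:* in $d=3$ the rate has an explicit form at small $v$. The sharp Gagliardo–Nirenberg inequality in the plane [19] is

$$
\|\psi\|_4^4\le(2/N_T)\,\|\nabla\psi\|_2^2\,\|\psi\|_2^2 .
$$

Here $N_T\approx11.70$ is the squared norm of the positive decaying solution of $\nabla^2\psi=\psi-\psi^3$, which saturates the inequality. After rescaling $x$ and $y$, the continuum version of (3) is therefore $N_T\gamma\sqrt{c_xc_y}$.

The lattice value is asymptotic to this as $v\to0$. Sampling the rescaled optimizer gives one inequality. For the other, normalize $(\psi,S\psi)=\gamma$ and interpolate $\psi$ linearly on triangles. This preserves the gradient energy and changes $\|\psi\|_2$ and $\|\psi\|_4$ by $O(\gamma^{1/2})$. The change is negligible, because near-optimal functions have $\|\psi\|_4$ of order $\gamma^{1/4}$. Since $\gamma\simeq v^2/4c_x$, taking $\sigma\to0$ and then $v\to0$ gives

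$$
\ln\lambda\simeq\frac{N_T}8\sqrt{\frac{c_y}{c_x}}\;\frac{v^2}{|\Delta''(0)|}\approx1.46\,\sqrt{\frac{c_y}{c_x}}\;\frac{v^2}{|\Delta''(0)|}. \tag{20}
$$

The optimal fluctuation then extends over $c_x/v$ along the flow and $\sqrt{c_xc_y}/v$ across it. Both lengths span many lattice spacings, so the disagreement with the Larkin estimate is not a cutoff effect.

We suggest the following interpretation, on which the proofs do not rely. The dynamical Larkin length is built from $(\mathcal L^{-1}_{rr'})^2$, which is long ranged downstream and measures fluctuations. The mean response is corrected through closed loops such as $\mathcal L^{-1}_{rr'}\mathcal L^{-1}_{r'r}$, which the gap $\gamma$ makes short ranged. The two quantities coincide at $v=0$ but not in a moving system.

For experiments, the exponent in (20) is of order $(v/v_c)^2$, where $v_c\sim\sigma(c_x/c_y)^{1/4}$ is the velocity at which Ref. [6] places the low temperature transition. Thus a wide sample of fixed thickness should lose its TME at a velocity of order $v_c\sqrt{\ln L}$, even at $T=0$. A test of the predicted transition must separate it from this crossover by varying $L$. The bound of Theorem 1 has the hyperbolic tangent form fitted in [8]. However, the cells of [7,8] are periodic along the flow, so the gauge transformation does not apply to them and (4) should be tested with open boundaries.

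Our results concern the elastic model at $T=0$ and the disorder-averaged response. Theorems 1 and 2 refer to the minimizing steady state, while Theorem 3 holds for any preparation. We have not determined the threshold field of an infinite sample, nor the fate of the MBoG at $T>0$.

To conclude, the moving Bose glass screens an infinitesimal transverse field at every velocity. The screening comes from rare fluctuations that overcome the gap opened by motion, and its depth is $\exp[I(v)/2\sigma^2]$ to exponential accuracy. The dynamical Larkin length does not limit the penetration of the field.

---

[1] D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. **68**, 2398 (1992); Phys. Rev. B **48**, 13060 (1993).

[2] L. Balents, Europhys. Lett. **24**, 489 (1993); A. A. Fedorenko, arXiv:0712.0801.

[3] T. Giamarchi and P. Le Doussal, Phys. Rev. B **53**, 15206 (1996). Our $\mu$ is an analogue of the mass term in their variational propagator.

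[4] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[5] L. Balents, M. C. Marchetti and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998); T. Haga, arXiv:1804.11059.

[6] P. Chauve, P. Le Doussal and T. Giamarchi, Phys. Rev. B **61**, R11906 (2000), cond-mat/9910197.

[7] E. Olive, J. C. Soret, P. Le Doussal and T. Giamarchi, Phys. Rev. Lett. **91**, 037005 (2003).

[8] Y. Fily, E. Olive and J. C. Soret, arXiv:0903.3558.

[9] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[10] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[11] B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J. S. Langer, Phys. Rev. **148**, 741 (1966).

[12] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[13] G. Ben Arous, P. Bourgade and B. McKenna, arXiv:2105.05051. For the ground state Hessian in the many-component limit see Y. V. Fyodorov and P. Le Doussal, arXiv:1903.07159.

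[14] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Ch. 9.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973). Conjugating $B$ by $e^{\nu|\cdot-r'|_1}$ changes it by an operator of norm at most $e^\nu-1=g/2$, which gives (14).

[17] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorem 2.1.1. The supremum of a bounded centered Gaussian field of variance at most $\sigma^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\sigma^2}$.

[18] N. Wiener, Duke Math. J. **5**, 1 (1939). For a stationary sequence $Z_i\ge0$, $\mathbb P\big(\sup_mm^{-1}\sum_{i\le m}Z_i>t\big)\le\mathbb EZ_1/t$. We apply this to the increments of $U$ on a grid, on each side of $0$, and then refine the grid.

[19] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).
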